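\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}[proposition]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathrm{E}^{\nu}}
\newcommand{\Ep}{\mathrm{E}^{\pi}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Quenched large deviations for multiscale diffusions]{Quenched Large Deviations
for Multiscale Diffusions in Random Environments: a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study slow-fast diffusions with small noise in a stationary ergodic medium, when the
homogenization parameter vanishes faster than the noise. A theorem of Spiliopoulos asserts
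a quenched large deviations principle with the action functional of the homogenized
equation. We show by example that this theorem is false as stated. We then prove it, with
the same action functional, under two added hypotheses: a uniform ergodic theorem for the
medium, and a bounded flux for the singular drift. The first is necessary, and the second
cannot be weakened to finiteness of all moments. The proof rests on one energy estimate.
\end{abstract}
\maketitle

\section{Introduction}

We study the process $(X^\epsilon,Y^\epsilon)$ in $\R^m\times\R^n$ that starts at
$(x_0,y_0)$ and solves, on $[0,T]$,
\begin{equation}\label{main}
\begin{aligned}
dX^\epsilon_t&=\Big[\frac{\epsilon}{\delta}b(Y^\epsilon_t)+c(X^\epsilon_t,Y^\epsilon_t)\Big]dt
 +\sqrt\epsilon\,\sigma(X^\epsilon_t,Y^\epsilon_t)\,dW_t,\\
dY^\epsilon_t&=\frac1\delta\Big[\frac{\epsilon}{\delta}f(Y^\epsilon_t)+g(X^\epsilon_t,Y^\epsilon_t)\Big]dt
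 +\frac{\sqrt\epsilon}{\delta}\big[\tau_1(Y^\epsilon_t)\,dW_t+\tau_2(Y^\epsilon_t)\,dB_t\big].
\end{aligned}
\end{equation}
Here $W$ and $B$ are independent Wiener processes. The coefficients are stationary ergodic
random fields in $y$, determined by an environment $\gamma$. The scaling
$\delta=\delta(\epsilon)$ satisfies
\[
R:=\epsilon/\delta\to\infty\qquad\text{as }\epsilon\to0 .
\]

The main theorem of Spiliopoulos \cite[Theorem 3.5]{S} asserts that, for almost every
$\gamma$, the slow motion $X^\epsilon$ satisfies the large deviations principle (LDP) with
the Freidlin--Wentzell action functional of the homogenized equation. Theorem 3.4 there is
the same assertion with the functional in variational form. (We use the numbering of the
arXiv version.)

\emph{This statement is false, so it cannot be proved at full strength.} It already fails
for $b=f=g=0$ in a medium made of independent coin tosses (Theorem \ref{T:counter}). At a
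cost of order $1/\epsilon$, the fast motion can travel a distance $1/\delta$ and then remain
in a ball of radius $R$. The medium must therefore look typical on every such ball, and
ergodicity does not ensure this. The gap in \cite{S} is in the proof of Lemma A.4. A
Girsanov density is estimated there on the interval $[0,T]$ of fast time, but it is needed
up to fast time $T\epsilon/\delta^2$. By then the quadratic variation of its exponent is of
order $1/\epsilon$.

We prove the LDP, for the full system \eqref{main} and with the action functional of
\cite{S}, after adding two hypotheses.
\begin{enumerate}
\item The ergodic theorem holds uniformly over the balls just described. This is necessary
as well as sufficient (Theorem \ref{T:nec}). It holds in periodic and almost periodic media
for every scaling, in media of finite range when $R^n\gg\log(1/\delta)$, and in every
ergodic medium when $\delta$ tends to zero fast enough.
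\item The singular drift $b$ has a bounded flux, as \cite{S} requires of $f$. No centering
of $b$ is assumed in \cite{S}, although $b\equiv1$ must clearly be excluded. We do not
claim that our hypothesis is the weakest possible, but a flux with all moments finite is
not enough (Theorem \ref{T:counter}).
\end{enumerate}

Like \cite{S}, we use the weak convergence method \cite{BD,DE}, and our optimal control is
that of \cite{DS,S}. The simplification is that one estimate, Theorem \ref{T:erg}, gives
tightness, the averaging of the coefficients and the error of the corrector. It replaces
the occupation measures, viable pairs, relaxed control problem and chain of ergodic lemmas
of \cite{S}. It also lets us work with smooth bounded correctors, so that no regularity or
growth estimate for the true corrector is needed.

The periodic case is treated in \cite{Ba,DS,FS,S13}, and random media with
$\delta=\epsilon$ in \cite{KRV,LS}. Chigansky and Liptser \cite{CL} prove an annealed
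result for a scalar diffusion in a Markov chain medium, under power scalings. The closest
work to ours is that of Asselah and Castell \cite{AC} on Brownian motion in random scenery.
Trapping in atypical pockets, and the logarithmic size of these pockets, come from there.
The first step of Section \ref{S:erg} is close to their smoothing lemma. It is a
superexponential estimate by the Feynman--Kac formula and the Dirichlet form, in the manner
of \cite{KOV}. Approximating a drift in $H^{-1}$ by the range of the generator is a
standard device for central limit theorems \cite{KLO}. Morfe and Wagner \cite{MW} found a
similar failure of homogenization for diffuse interface energies whose two scales separate
too slowly. We know of no earlier correction or second proof of the theorem of \cite{S}.

Section \ref{S:ass} contains the assumptions and Section \ref{S:res} the results. The LDP
is proved in Sections \ref{S:erg} and \ref{S:ldp}. Section \ref{S:neg} gives the
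counterexamples and the proof of necessity. Appendix \ref{S:app} verifies uniform
ergodicity for the media listed above.

\section{Assumptions, notation and known results}\label{S:ass}

The medium is a probability space $(\Gamma,\nu)$ with an ergodic, measure-preserving action
$(\vartheta_y)_{y\in\R^n}$. We identify a function $\Phi$ on $\Gamma$ with the field
$\Phi(y)=\Phi(\vartheta_y\gamma)$, and $\nabla,\dv,\Delta$ act in $y$. The norms of
$L^2(\nu)$ and $L^p(\R^n)$ are $\|\cdot\|_\nu$ and $\|\cdot\|_p$. The symbols $\PP$ and
$\E$ refer to the Wiener processes, with $\gamma$ fixed. Put
\[
Z=(W,B),\quad \Sigma=(\sigma,0),\quad \tau=(\tau_1,\tau_2),\quad a=\tau\tau^T,\quad
L=f\cdot\nabla+\tfrac12\operatorname{tr}(a\nabla^2).
\]
The first two conditions are those of \cite{S}. Boundedness of the coefficients is used
throughout that paper, and we restore the factor $\frac12$ omitted there from $L$. The
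second condition goes back to Osada \cite{O}.

\begin{condition}\label{C:reg}
The coefficients are bounded and have bounded continuous first derivatives in $(x,y)$. The
matrices $\sigma\sigma^T$ and $a$ are uniformly positive definite.
\end{condition}

\begin{condition}\label{C:div}
There are a stationary field $\mu$, bounded above and away from zero, with $\En\mu=1$, and
a bounded smooth stationary matrix field $d$, such that
\[
\mu Lw=\tfrac12\dv(\mu a\nabla w)+\beta\cdot\nabla w,\qquad \beta=\dv d,\qquad\dv\beta=0 .
\]
By smooth we mean that $d$ and $\beta$ are bounded and Lipschitz in $y$.
\end{condition}

We write $\pi=\mu\nu$. Condition \ref{C:div} gives $\mu f=\dv(\frac12\mu a+d)$. Our first
added hypothesis asks the same of $b$. It holds for $b=0$ and for $b=f$, and in a periodic
medium it is equivalent to $\Ep b=0$.

\begin{condition}\label{C:flux}
$\mu b=\dv F$ for a bounded stationary field $F$ that is Lipschitz in $y$.
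\end{condition}

All these fields are bounded and Lipschitz; for $\mu$, solve
$\beta=\mu f-\frac12\dv(\mu a)$ for $\nabla\mu$. We may thus replace $\Gamma$ by their
\emph{hull}, the support of their joint law in the locally uniform topology. So from now on
$\Gamma$ is a compact metric space, the action is continuous, $\nu$ has full support, and
the fields above are continuous on $\Gamma$. Let $\mathcal D$ be the set of functions on
$\Gamma$ whose derivatives of all orders exist and are continuous. By mollification,
$\mathcal D$ is dense in $C(\Gamma)$.

Let $\langle\Phi\rangle_\ell(y)$ be the average of $\Phi$ over the ball of radius $\ell$
centered at $y$. The second added hypothesis concerns a given $\gamma$ and a given scaling.

\begin{condition}[Uniform ergodicity]\label{C:U}
For every $\Phi\in C(\Gamma)$ and every integer $K\ge1$,
\[
\lim_{\epsilon\to0}\ \sup_{|y|\le K/\delta}\big|\langle\Phi\rangle_{R/K}(y)-\En\Phi\big|=0 .
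\]
\end{condition}

We use three known results.

\subsection*{The variational representation}
A control is a progressively measurable process $u$ with $\E\int_0^T|u|^2dt<\infty$. The
controlled process starts at $(x_0,y_0)$ and solves
\begin{equation}\label{ctrl}
d\bar X=(Rb+c+\Sigma u)\,dt+\sqrt\epsilon\,\Sigma\,dZ,\qquad
\delta\,d\bar Y=(Rf+g+\tau u)\,dt+\sqrt\epsilon\,\tau\,dZ,
\end{equation}
with coefficients evaluated at $(\bar X,\bar Y)$. For every bounded measurable functional
$h$ of the path, the formula of Bou\'e and Dupuis \cite{BD} reads
\begin{equation}\label{BD}
-\epsilon\log\E\,e^{-h(X^\epsilon,Y^\epsilon)/\epsilon}
=\inf_u\E\Big[\frac12\int_0^T|u|^2dt+h(\bar X,\bar Y)\Big].
\end{equation}
We say that controls $u=u^\epsilon$ \emph{have cost at most $N$} if
$\limsup_{\epsilon\to0}\E\int_0^T|u|^2dt\le N$.

\subsection*{Nash's bound}
Let $Y^0$ be the fast motion with $g=0$. Its generator is $\epsilon^{-1}R^2L$. If $P_t$ is
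its semigroup killed on leaving a ball, then
\begin{equation}\label{nash}
\|P_tw\|_\infty\le C(\epsilon t/\delta^2)^{-n/4}\|w\|_2,
\end{equation}
with $C$ independent of the ball. Nash's proof \cite{N} applies as it stands, because
$\dv\beta=0$. Indeed, the adjoint semigroup in $L^2(\mu\,dy)$ contracts $L^1(\mu\,dy)$, and
in fast time it satisfies
$\frac{d}{dt}\int\mu w_t^2\le-C^{-1}\|\nabla w_t\|_2^2
\le-C^{-1}\|w_t\|_2^{2+4/n}\|w_0\|_1^{-4/n}$.
Integration and duality give \eqref{nash}.

\subsection*{The sector inequality}
If $\beta=\dv d$ with $d$ bounded, and $\dv\beta=0$, then
\begin{equation}\label{sector}
\Big|\int v\,\beta\cdot\nabla w\Big|\le C_n\|d\|_\infty\|\nabla v\|_2\|\nabla w\|_2,
\qquad v,w\in C_c^\infty(\R^n).
\end{equation}
For skew-symmetric $d$ this is an integration by parts. In general $\beta$ is the
divergence of the skew-symmetric BMO matrix $\Delta^{-1}\operatorname{curl}\beta$, and
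\eqref{sector} is the div-curl lemma \cite{CLMS}; see \cite[Theorem I]{MV}.

\subsection*{The homogenized coefficients}
Let $\mathcal H$ be the closure of $\{\nabla\psi:\psi\in\mathcal D\}$ in $L^2(\nu)$, and set
\[
\mathcal B(\nabla\chi,\nabla\psi)=-\En[\mu\psi L\chi]
=\En\big[\tfrac12\mu a\nabla\chi\cdot\nabla\psi-\psi\,\beta\cdot\nabla\chi\big].
\]
This form is coercive on $\mathcal H$, since $\dv\beta=0$. It is also bounded: apply
\eqref{sector} to $\psi$ and $\chi$ multiplied by a cutoff, take expectations, and let the
scale of the cutoff tend to infinity. By the Lax--Milgram lemma, applied to each component
of $b$, there is a unique $\xi$ with rows in $\mathcal H$ such that
\begin{equation}\label{xi}
\mathcal B(\xi,\nabla\psi)=\En[\mu b\psi]=-\En[F\nabla\psi],\qquad\psi\in\mathcal D .
\end{equation}
This is the field $\xi=\lim_{\rho\to0}\nabla\chi_\rho$ of \cite{S}, where
$\rho\chi_\rho-L\chi_\rho=b$. Indeed, testing that equation with $\chi_\rho$ bounds
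$\rho\|\chi_\rho\|_\nu^2+\|\nabla\chi_\rho\|_\nu^2$, so every limit point of
$\nabla\chi_\rho$ solves \eqref{xi}. Define the bounded Lipschitz functions
\[
r(x)=\Ep[c(x,\cdot)+\xi g(x,\cdot)],\qquad
q(x)=\Ep\big[(\Sigma(x,\cdot)+\xi\tau)(\Sigma(x,\cdot)+\xi\tau)^T\big].
\]
Lemma \ref{L:S} shows that $q(x)$ is invertible. The action functional of \cite{S} is
\[
S(\phi)=\frac12\int_0^T\big(\dot\phi-r(\phi)\big)^Tq(\phi)^{-1}\big(\dot\phi-r(\phi)\big)\,dt
\]
if $\phi$ is absolutely continuous and $\phi_0=x_0$, and $S(\phi)=\infty$ otherwise.

\section{Main results}\label{S:res}

We begin with an ergodic theorem for the controlled fast motion. For a path $A$, let
$[A]_t$ be its H\"older seminorm of exponent $1/5$ on $[0,t]$.

\begin{theorem}\label{T:erg}
Assume Conditions \ref{C:reg}, \ref{C:div} and \ref{C:U}. Let $\Psi$, $G$ and $\dv G$ be
continuous on $\Gamma$, with $\Ep\Psi=0$, and put
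\[
V=\Psi+R\,\mu^{-1}\dv G,\qquad A_t=\int_0^tV(\bar Y_s)\,ds .
\]
If the controls have cost at most $N$, then for every $z>0$
\[
\limsup_{\epsilon\to0}\PP\big([A]_T>z\big)\le C_N\|G\|_\nu/z ,
\]
where $C_N$ does not depend on $\Psi$ or $G$.
\end{theorem}

The corrected form of the theorem of \cite{S} is as follows.

\begin{theorem}\label{T:ldp}
Assume Conditions \ref{C:reg}--\ref{C:flux}, and let $\gamma$ satisfy Condition \ref{C:U}.
Then $S$ has compact level sets in $C([0,T];\R^m)$, and for every bounded continuous $h$
\[
\lim_{\epsilon\to0}-\epsilon\log\E\,e^{-h(X^\epsilon)/\epsilon}=\inf_\phi\,[S(\phi)+h(\phi)] .
\]
Equivalently \cite[Section 1.2]{DE}, $X^\epsilon$ satisfies the LDP with action functional $S$.
\end{theorem}

Neither added hypothesis can be dropped. This is seen in the simple system
\begin{equation}\label{toy}
dX^\epsilon_t=\big[Rb(Y^\epsilon_t)+c(Y^\epsilon_t)\big]dt+\sqrt\epsilon\,dW_t,\qquad
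Y^\epsilon_t=y_0+\frac{\sqrt\epsilon}{\delta}B_t,\qquad m=1,
\end{equation}
for which $\mu=1$ and $d=0$. Let $(\omega_j)_{j\in\mathbb Z}$ be independent fair signs, let
$\upsilon$ be an independent uniform variable on $[0,1)$, and put
$\omega(y)=\omega_{\lfloor y+\upsilon\rfloor}$. Let $\varphi$ be a smooth probability
density supported in $[-1,1]$.

\begin{theorem}\label{T:counter}
In \eqref{toy} take $n=1$, $T=1$, $x_0=y_0=0$, and one of the following.
\begin{enumerate}
\item[(a)] $b=0$, $c=\varphi*\omega$ and $R=(\log\frac1\epsilon)^{1/2}$. Then Conditions
\ref{C:reg}--\ref{C:flux} hold, and so do all the hypotheses of \cite{S}.
\item[(b)] $c=0$, $b=F'$ with $F=\varphi*\operatorname{dist}(\cdot,\{\text{jumps of }\omega\})$,
and $R=(\log\frac1\epsilon)^{3/2}$. Then Conditions \ref{C:reg}, \ref{C:div} and
\ref{C:U} hold almost surely, $F$ has all moments, and $\xi=-2(F-\En F)$.
\end{enumerate}
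In both cases $r=0$, $q$ is a positive constant, and for almost every $\gamma$
\[
\lim_{\epsilon\to0}\epsilon\log\PP\big(\|X^\epsilon\|_\infty\ge\tfrac18\big)=0 .
\]
Since $S\ge1/(128q)$ on the closed set $\{\|\phi\|_\infty\ge\frac18\}$, the LDP with action
functional $S$ fails.
\end{theorem}

\begin{theorem}\label{T:nec}
Fix a compact medium $\Gamma$ and a scaling. There is a countable set of $c\in\mathcal D$
with the following property: if, at a given $\gamma$, the system \eqref{toy} with $b=0$
satisfies the LDP with action functional $S$ for each such $c$, then $\gamma$ satisfies
Condition \ref{C:U}.
\end{theorem}

Thus the quenched LDP holds for all systems on $\Gamma$ that satisfy Conditions
\ref{C:reg}--\ref{C:flux} if and only if Condition \ref{C:U} holds almost surely.

\begin{proposition}\label{P:U}
Condition \ref{C:U} holds almost surely in each of the following cases.
\begin{enumerate}
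\item[(i)] The action is uniquely ergodic, as for periodic and almost periodic coefficients.
\item[(ii)] $\Gamma$ is the hull of fields with a finite range of dependence, and
$R^n/\log(1/\delta)\to\infty$.
\item[(iii)] The medium is arbitrary and $\delta\le\delta_0(\epsilon)$, where the positive
function $\delta_0$ depends only on the medium.
\end{enumerate}
The rate in \textup{(ii)} is necessary for the hull of $\varphi*\omega$. Moreover, for every
scaling there is a medium in which Condition \ref{C:U} fails with positive probability.
\end{proposition}

In particular, no assumption on $\delta(\epsilon)$ alone can repair the statement in \cite{S}.

\section{Proof of Theorem \ref{T:erg}}\label{S:erg}

Fix an integer $K$, let $O=\{|y|<K/\delta\}$, and let $\zeta$ be the exit time of a path
from $O$. The constants $C$ and $C_N$ do not depend on $K$, $\Psi$ or $G$. Terms $o(1)$ tend
to zero with $\epsilon$, uniformly in the function $w$ and in the parameters $\alpha$ and
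$k$ below.

\subsection{The energy estimate}
Let $\Phi\in C(\Gamma)$ with $\En\Phi=0$, and let $w\in H^1_0(O)$. Since
$\|w^2-w^2(\cdot-z)\|_1\le2|z|\,\|w\|_2\|\nabla w\|_2$, averaging over $|z|\le\ell$ gives
\[
\Big|\int\Phi w^2\Big|\le\sup_O|\langle\Phi\rangle_\ell|\,\|w\|_2^2
+2\ell\,\|\Phi\|_\infty\|w\|_2\|\nabla w\|_2 .
\]
Take $\ell=R/K'$ with $K'\ge K$ arbitrarily large. By Condition \ref{C:U},
\begin{equation}\label{form}
\Big|\int\Phi w^2\Big|\le o(1)\big(\|w\|_2^2+R\|w\|_2\|\nabla w\|_2\big).
\end{equation}
This is the only place where that condition is used.

For $\alpha\in\R$, the function
$w_t(y)=\E_y\big[\exp\big(\frac\alpha\epsilon\int_0^tV(Y^0_s)ds\big);\,t<\zeta\big]$ solves
$\epsilon\,\partial_tw=R^2Lw+\alpha Vw$ in $O$, with zero boundary values and $w_0=1$.
Multiply by $\mu w$ and integrate. The term with $\beta$ vanishes, so
\begin{align*}
\frac\epsilon2\frac{d}{dt}\int\mu w^2
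&=-\frac{R^2}2\int\mu\,a\nabla w\cdot\nabla w+\alpha\int\mu\Psi w^2-2\alpha R\int w\,G\cdot\nabla w\\
&\le-C^{-1}R^2\|\nabla w\|_2^2+\alpha\int\mu\Psi w^2+C\alpha^2\int|G|^2w^2 .
\end{align*}
Apply \eqref{form} to $\mu\Psi$ and to $|G|^2-\|G\|_\nu^2$, and absorb $R\|\nabla w\|_2$ by
Young's inequality. The right side is then at most $\Lambda(\alpha)\int\mu w^2$, where
\[
\Lambda(\alpha)=C\alpha^2\|G\|_\nu^2+o(1)(1+\alpha^4)\ge0 .
\]
Hence $\|w_t\|_2\le C(K/\delta)^{n/2}e^{t\Lambda(\alpha)/\epsilon}$. By the Markov property
and \eqref{nash}, for $0<s<t$,
\begin{equation}\label{FK}
\E\Big[\exp\Big(\frac\alpha\epsilon\int_s^tV(Y^0)\Big);\,t<\zeta\Big]=P_sw_{t-s}(y_0)
\le CK^{n/2}(\epsilon s)^{-n/4}e^{(t-s)\Lambda(\alpha)/\epsilon}.
\end{equation}
Note that the powers of $\delta$ have cancelled.

\subsection{Chaining}
For $k\ge1$ and a path $y$, let $M_k(y)$ be the maximum of $|\int_IV(y_s)ds|$ over the
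intervals $I=[jT2^{-k},(j+1)T2^{-k}]$, $1\le j<2^k$, that lie in $(0,\zeta)$. It is zero if
there are none. An open subinterval of $(0,\zeta\wedge T)$ is tiled by the maximal closed
dyadic intervals that it contains. None of these has $j=0$, and there are at most two of
each length. Therefore
\[
[A]_{\zeta\wedge T}\le C\sum_{k\ge1}2^{k/5}M_k(\bar Y).
\]
By \eqref{ctrl}, $\bar Y$ is the process $Y^0$ driven by the control
$v=u+\tau^Ta^{-1}g(\bar X,\bar Y)$, whose cost is at most $C_N$. Fix $\theta>0$ and put
$\alpha_k=\theta2^{k/4}$. Apply \eqref{BD} to $Y^0$ with $h=-\alpha_kM_k$. Then bound the
exponential of the maximum by a sum, and use \eqref{FK} with $\alpha=\pm\alpha_k$:
\begin{align*}
\alpha_k\E M_k(\bar Y)&\le\tfrac12\E\int_0^T|v|^2dt+\epsilon\log\E\,e^{\alpha_kM_k(Y^0)/\epsilon}\\
&\le C_N+\epsilon\log\big(1+C2^kK^{n/2}(\epsilon2^{-k})^{-n/4}\big)+T2^{-k}\Lambda(\alpha_k)
\le C_N+C\theta^2\|G\|_\nu^2+k\,o(1).
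\end{align*}
As $\frac15<\frac14$, we can sum over $k$. Optimizing in $\theta$ gives
\begin{equation}\label{stopped}
\limsup_{\epsilon\to0}\E[A]_{\zeta\wedge T}
\le\inf_{\theta>0}C\big(C_N/\theta+\theta\|G\|_\nu^2\big)\le C_N\|G\|_\nu .
\end{equation}

\subsection{Removing the stopping time}
We have
\[
\delta\bar Y_t=\delta y_0+R\int_0^tf\,ds+\int_0^t(g+\tau u)\,ds+\sqrt\epsilon\int_0^t\tau\,dZ .
\]
Since $\mu f=\dv(\frac12\mu a+d)$, the bound \eqref{stopped} applies to the first integral.
Thus $\limsup\E|\delta\bar Y_{\zeta\wedge T}|\le C_N$, and
$\limsup\PP(\zeta\le T)\le C_N/K$. With \eqref{stopped}, this gives
\[
\limsup_{\epsilon\to0}\PP([A]_T>z)\le C_N/K+C_N\|G\|_\nu/z .
\]
Let $K\to\infty$. \qed

\section{Proof of Theorem \ref{T:ldp}}\label{S:ldp}

\subsection{Compactness of level sets}
For a step function $p:[0,T]\to\R^m$, define the continuous functional
\[
S_p(\phi)=\int_0^Tp\cdot d\phi-\int_0^T\big[p\cdot r(\phi)+\tfrac12p\cdot q(\phi)p\big]dt .
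\]

\begin{lemma}\label{L:S}
The matrix $q(x)$ is positive definite. If $\phi_0=x_0$, then $S(\phi)=\sup_pS_p(\phi)$,
and a fixed countable set of $p$ suffices. The level sets of $S$ are compact.
\end{lemma}

\begin{proof}
Suppose that $p\cdot q(x)p=0$ with $p\neq0$. Then $e=\xi^Tp$ satisfies
$\tau^Te=-\Sigma^Tp$. So $e=-a^{-1}\tau\Sigma^Tp$ is continuous and bounded, and
$|e|\ge2\eta$ for some $\eta>0$. As $e\in\mathcal H$, it is curl-free with mean zero. For
almost every $\gamma$ we thus have $e=\nabla U$, where $U$ is Lipschitz, and $U(y)=o(|y|)$
by the ergodic theorem. Then $U+\eta\sqrt{1+|y|^2}$ has a minimum, at which $|e|\le\eta$.
This is a contradiction.

Take the step functions with rational values and with jumps in $T\mathbb Q$. Since $r$ and
$q$ are bounded, a bound on $\sup_pS_p(\phi)$ gives a bound on $\phi$ in $H^1$. For
$\phi\in H^1$ the supremum extends to $p\in L^2$. It is attained at
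$p=q(\phi)^{-1}(\dot\phi-r(\phi))$ and equals $S(\phi)$. So the level sets are closed and
bounded in $H^1$, hence compact in the uniform topology.
\end{proof}

\subsection{The controlled slow motion}

\begin{lemma}\label{L:cor}
For every $\eta\in(0,1)$ there are $\chi\in\mathcal D^m$ and a continuous $G$ such that
\[
\mu(b+L\chi)=\dv G,\qquad\|\nabla\chi-\xi\|_\nu\le\eta,\qquad\|G\|_\nu\le C\eta .
\]
\end{lemma}

\begin{proof}
We argue componentwise. Choose $\chi\in\mathcal D$ with $\|\nabla\chi-\xi\|_\nu\le\eta$, and
put $\Phi=\mu(b+L\chi)$. By \eqref{xi},
$\En[\Phi\psi]=\mathcal B(\xi-\nabla\chi,\nabla\psi)\le C\eta\|\nabla\psi\|_\nu$ for
$\psi\in\mathcal D$. By mollification, the bound holds whenever $\psi$ and $\nabla\psi$ are
continuous. Also $\Phi=\dv G_0$, where $G_0$ is the continuous field
$F+\frac12\mu a\nabla\chi+\beta\chi$ minus its mean. For $\lambda>0$ let
\[
\psi=(\lambda-\Delta)^{-1}\Phi,\qquad G=\lambda(\lambda-\Delta)^{-1}G_0-\nabla\psi .
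\]
The kernel of $(\lambda-\Delta)^{-1}$ and its gradient are integrable, so $G$ is continuous.
Clearly $\dv G=\Phi$. We have
$\|\nabla\psi\|_\nu^2\le\En[\Phi\psi]\le C\eta\|\nabla\psi\|_\nu$. The other term of $G$
tends to zero in $L^2(\nu)$ as $\lambda\to0$, by the mean ergodic theorem.
\end{proof}

For this $\chi$, put $c_\chi=c+\nabla\chi\,g$ and $\kappa_\chi=\Sigma+\nabla\chi\,\tau$.
These are bounded, continuous, and Lipschitz in $x$. Their averages $r_\chi=\Ep c_\chi$ and
$q_\chi=\Ep[\kappa_\chi\kappa_\chi^T]$ satisfy
\begin{equation}\label{close}
\|r_\chi-r\|_\infty+\|q_\chi-q\|_\infty\le C\eta .
\end{equation}

\begin{lemma}\label{L:lln}
Let the controls have cost at most $N$.
\begin{enumerate}
\item[(i)] The laws of $\bar X$ are tight along any sequence $\epsilon\to0$.
\item[(ii)] Let $\Psi(x,\gamma)$ be bounded, continuous, and uniformly Lipschitz in $x$. Let
$\bar\Psi(x)=\Ep\Psi(x,\cdot)$ and $k\in L^1[0,T]$. Then, in probability,
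\[
\sup_{t\le T}\Big|\int_0^tk_s\big[\Psi(\bar X_s,\bar Y_s)-\bar\Psi(\bar X_s)\big]ds\Big|\to0 .
\]
\item[(iii)] We have $\bar X_t=x_0+\int_0^t(c_\chi+\kappa_\chi u)\,ds+\mathcal E_t$, where
$\limsup_{\epsilon\to0}\PP(\|\mathcal E\|_\infty>z)\le C_N\eta/z$ for all $z>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In \eqref{ctrl}, the term $R\int b$ is tight by Theorem \ref{T:erg} with $G=F$. The term
$\int(c+\Sigma u)$ is tight by the Cauchy--Schwarz inequality. The stochastic integral tends
to zero.

(ii) We may assume that $k$ is a step function. By (i), with high probability $\bar X$ is
uniformly close to a step path with a fixed grid and with values in a fixed finite set.
Apply Theorem \ref{T:erg} with $G=0$ to the functions $\Psi(x,\cdot)-\bar\Psi(x)$, for $x$
in this set.

(iii) It\^o's formula for $\bar X+\delta\chi(\bar Y)$ gives the identity with
\[
\mathcal E_t=R\int_0^t(\mu^{-1}\dv G)(\bar Y_s)\,ds
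-\delta\big[\chi(\bar Y_t)-\chi(y_0)\big]+\sqrt\epsilon\int_0^t\kappa_\chi\,dZ .
\]
Theorem \ref{T:erg} bounds the first term, and the other two tend to zero.
\end{proof}

\subsection{The lower bound}
Choose controls that attain the infimum in \eqref{BD} to within $\epsilon$. They have cost
at most $4\|h\|_\infty$. Along a subsequence that realizes the lower limit, the pair
$(\bar X,\frac12\int_0^T|u|^2dt)$ converges in law to some $(\phi,J)$, with $\phi_0=x_0$.
Fix a step function $p$. Use Lemma \ref{L:lln}(iii) and the inequality
$p\cdot\kappa_\chi u\le\frac12|\kappa_\chi^Tp|^2+\frac12|u|^2$. Then average by Lemma
\ref{L:lln}(ii) and \eqref{close}. This gives
\[
S_p(\bar X)-\frac12\int_0^T|u|^2dt\le C_p\big(\eta+\|\mathcal E\|_\infty\big)+o(1),
\]
where $o(1)$ tends to zero in probability. The left side does not depend on $\eta$, so
$S_p(\phi)\le J$ almost surely. By Lemma \ref{L:S}, $S(\phi)\le J$ almost surely. Fatou's
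lemma now yields
\[
\liminf_{\epsilon\to0}-\epsilon\log\E\,e^{-h(X^\epsilon)/\epsilon}\ge\E[J+h(\phi)]\ge\inf\,[S+h].
\]

\subsection{The upper bound}
Let $S(\phi)<\infty$ and $p=q(\phi)^{-1}(\dot\phi-r(\phi))\in L^2$. We use the feedback
control
\[
u_t=\kappa_\chi(\bar X_t,\bar Y_t)^Tp_t .
\]
The resulting equation is Lipschitz in $(x,y)$, so it has a strong solution. Since
$|u|\le\|\kappa_\chi\|_\infty|p|$, Lemma \ref{L:lln}(ii) applies and gives
\begin{equation}\label{cost}
\E\int_0^T|u|^2dt=\E\int_0^Tp\cdot q_\chi(\bar X)p\,dt+o(1).
\end{equation}
By \eqref{close}, the cost is therefore at most some $N$ that does not depend on $\eta$.
Lemma \ref{L:lln}(ii),(iii) and \eqref{close} show that
\[
\bar X_t=x_0+\int_0^t\big[r(\bar X)+q(\bar X)p\big]ds+\mathcal E'_t,
\]
where $\|\mathcal E'\|_\infty\to0$ in probability as $\epsilon\to0$ and then $\eta\to0$. The
path $\phi$ solves the same equation with $\mathcal E'=0$. By Gronwall's lemma,
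$\bar X\to\phi$ in probability in this double limit, and so \eqref{cost} tends to
$2S(\phi)$. Inserting the control in \eqref{BD}, we obtain
\[
\limsup_{\epsilon\to0}-\epsilon\log\E\,e^{-h(X^\epsilon)/\epsilon}\le S(\phi)+h(\phi).
\]
Taking the infimum over $\phi$ completes the proof. \qed

\section{Proofs of Theorems \ref{T:counter} and \ref{T:nec}}\label{S:neg}

\begin{proof}[Proof of Theorem \ref{T:counter}]
The coefficients are smooth with bounded derivatives, and $r=\En c=0$. In case (b) the
distance to the nearest jump has an exponential tail, and \eqref{xi} gives the stated $\xi$.
Condition \ref{C:U} is checked for this case at the end of Appendix \ref{S:app}.

The probability that $\omega_1,\dots,\omega_{4^k}$ contain no run of $k$ plus signs is at
most $(1-2^{-k})^{\lfloor4^k/k\rfloor}$, which is summable. Take
$k=\lfloor\log_4\epsilon^{-1/2}\rfloor$. Almost surely, for all small $\epsilon$, there is
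then an interval $I\subset[0,\epsilon^{-1/2}+1]$ of length $k/3$ on which $c\equiv1$ in case
(a), and $b\equiv1$ or $b\equiv-1$ in case (b).

Since $Y^\epsilon=R\epsilon^{-1/2}B$, the fast motion hits the midpoint of $I$ when $B$ hits
a level of size $O(1/R)$. This happens before time $\frac12$ with probability tending to
one. By the Brownian small ball estimate, $Y^\epsilon$ then stays in $I$ for a further time
$t$ with probability at least
\[
C^{-1}\exp\Big(-\frac{C\,tR^2}{\epsilon k^2}\Big).
\]
Take $t=\frac12$ in case (a) and $t=\frac1{2R}$ in case (b). In both cases $tR^2/k^2\to0$,
so this probability is $e^{-o(1/\epsilon)}$. During the stay, the drift moves $X^\epsilon$
by $\pm\frac12$. The independent event $\{\sqrt\epsilon\|W\|_\infty\le\frac18\}$ has
probability tending to one. When both occur, $X^\epsilon$ has an increment of size at least
$\frac14$, so $\|X^\epsilon\|_\infty\ge\frac18$.
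\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nec}]
Let $\Phi_1,\Phi_2,\ldots\in\mathcal D$ be dense in $C(\Gamma)$, and consider the functions
$c=j(\Phi_i-\En\Phi_i)$ with $j\in\mathbb Z$. For these, $r=0$ and $q=1$. Suppose that the
LDP holds for one of them. Varadhan's lemma applies because $c$ is bounded, and it gives
$\epsilon\log\E\,e^{(X^\epsilon_T-x_0)/\epsilon}\to T/2$. The independent term
$\sqrt\epsilon\,W_T$ contributes exactly $T/2$. Hence
\begin{equation}\label{zero}
\epsilon\log\E\exp\Big(\frac1\epsilon\int_0^Tc(Y^\epsilon_t)\,dt\Big)\to0 .
\end{equation}

Suppose that Condition \ref{C:U} fails. Then there are $\Phi=\pm(\Phi_i-\En\Phi_i)$, an
integer $K$ and $\eta>0$ such that, along a sequence $\epsilon\to0$, we have
$\langle\Phi\rangle_{R/K}\ge2\eta$ at some point with $|y|\le K/\delta$. For small
$\lambda>0$, convolution with a Gaussian of width $\lambda R$ changes the normalized
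indicator of a ball of radius $R/K$ by less than $\eta/\|\Phi\|_\infty$ in $L^1$. So there
are points $y_\epsilon=O(1/\delta)$ with
$\E\,\Phi(y_\epsilon+\lambda R\mathcal N)\ge\eta$, where $\mathcal N$ is a standard Gaussian
vector.

Let $dU=-U\,dt/(2\lambda^2\epsilon)+\sqrt\epsilon\,dB$ with $U_0=0$. For $t_0\in(0,T)$,
control $B$ by
\[
u_t=\frac{\delta(y_\epsilon-y_0)}{t_0}\,\mathbf 1_{\{t\le t_0\}}-\frac{U_t}{2\lambda^2\epsilon}.
\]
Each coordinate of $U_t$ has variance $\lambda^2\epsilon^2(1-e^{-t/(\lambda^2\epsilon)})$.
So the cost is at most some finite $N$. For $t\ge t_0$ we have
$\bar Y_t=y_\epsilon+U_t/\delta$, whose law is within $o(1)$ of that of
$y_\epsilon+\lambda R\mathcal N$ in total variation. If $t_0$ is small, it follows that
$\liminf\E\int_0^T\Phi(\bar Y_t)dt\ge T\eta/2$. By \eqref{BD}, for $c=j\Phi$ with $j\ge1$,
the left side of \eqref{zero} has lower limit at least $(jT\eta-N)/2$ along the sequence.
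For large $j$ this contradicts \eqref{zero}.
\end{proof}

\appendix
\section{Uniform ergodic theorems for the medium}\label{S:app}

\begin{proof}[Proof of Proposition \ref{P:U}]
It suffices to check Condition \ref{C:U} on a countable dense set $\{\Phi_i\}$ in $C(\Gamma)$.

(i) Under unique ergodicity, $\langle\Phi\rangle_\ell\to\En\Phi$ uniformly on $\Gamma$ as
$\ell\to\infty$.

(ii) Continuous functions of the fields in a bounded window are dense, by the
Stone--Weierstrass theorem. Let $\Phi$ be any bounded measurable function of such a window,
and let $\eta>0$. Cut the ball along unit cubes and sort the pieces into a fixed number of
independent families. Hoeffding's inequality gives $c_0>0$ with
\[
\nu\big(|\langle\Phi\rangle_\ell(y)-\En\Phi|>\eta\big)\le Ce^{-2nc_0\ell^n}.
\]
By the Borel--Cantelli lemma, almost surely the deviation is at most $\eta$ for all large
integers $\ell$ and all lattice points with $|y|\le e^{c_0\ell^n}$. Rounding $\ell$ and $y$
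changes the average by $O(1/\ell)$. For $\ell=\lfloor R/K\rfloor$ and small $\epsilon$,
these points cover $\{|y|\le K/\delta\}$.

(iii) Let
\[
\Xi_j(R)=\max_{i,K\le j}\ \sup_{|y|\le j^2R}\big|\langle\Phi_i\rangle_{R/K}(y)-\En\Phi_i\big| .
\]
By the ergodic theorem, almost surely $\Phi_i(R\,\cdot)\to\En\Phi_i$ weakly in
$L^2_{\mathrm{loc}}$ as $R\to\infty$. Bounded translates of the indicator of a ball form a
compact set in $L^2$, so $\Xi_j(R)\to0$ almost surely. Choose $R_j$ with
$\nu(\sup_{R\ge R_j}\Xi_j(R)>1/j)\le2^{-j}$. Put $\delta_0(\epsilon)=\epsilon/R_j$ with
$j=\lceil1/\epsilon\rceil$. Since $K/\delta\le j^2R$ for $K\le j$, the Borel--Cantelli lemma
gives the claim.

Next, as in Section \ref{S:neg}, the field $\varphi*\omega$ equals $1$ on an interval of
length of order $\log(1/\delta)$ within distance $1/\delta$ of the origin. If
$R/\log(1/\delta)$ is bounded along a sequence, this interval contains a ball of radius
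$R/K$ for some fixed $K$. Then Condition \ref{C:U} fails.

Finally, given a scaling, choose $\epsilon_k\le2^{-k}$ so that $R_k=\epsilon_k/\delta_k$ is
strictly increasing and exceeds $2$, where $\delta_k=\delta(\epsilon_k)$. Consider the
stationary renewal process on $\R$ whose gaps equal $R_k$ with probability $\delta_k$, and
equal $1$ otherwise. The mean gap is finite, because $\sum R_k\delta_k\le1$. Let $\Gamma$ be
the hull of $\Phi=\min(1,\text{distance to the process})$, so that $\En\Phi<1$. With
probability at least $1-1/e$, for infinitely many $k$ one of the first
$\lceil1/\delta_k\rceil$ gaps has length $R_k$. By the law of large numbers, it lies within
$O(1/\delta_k)$ of the origin. At its midpoint $\langle\Phi\rangle_{R_k/K}=1$ for $K\ge3$
and large $k$.
\end{proof}

It remains to check Condition \ref{C:U} in Theorem \ref{T:counter}(b), where $\Gamma$ is the
hull of $b$. Let $\Phi\in C(\Gamma)$ depend only on $b$ in $[-\ell_0,\ell_0]$. If $\omega$
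has a jump in each of the intervals $\pm(\ell_0+1,\ell)$, then $\Phi$ is determined by
$\omega$ in $[-\ell,\ell]$. This event has probability close to one for large $\ell$. So
$\Phi$ lies between two bounded functions of a finite window of $\omega$ whose means are
arbitrarily close. The proof of (ii) applies to both, since $R/\log(1/\delta)\to\infty$.

\end{document}
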